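\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Orbit maps are measure-scaling: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Genevois and Tessera proved that, when a locally compact group acts properly and cocompactly on a standard metric measure space and preserves its distance and its measure, the orbit maps multiply measures by a constant up to a boundary term. We obtain this theorem by applying Tonelli's theorem once to a cut-off function. No fundamental domain, disintegration of measures or quasi-inverse is involved. We also give a short derivation of the main consequence, the invariance of the scaling group under proper cocompact morphisms.
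\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of Whyte \cite{Whyte}, one can tell whether a quasi-isometry between graphs of bounded degree is close to a bijection by counting: the size of each finite set and the size of its preimage must agree, up to an error controlled by the boundary of the set. Dymarz \cite{Dymarz} used this circle of ideas to find quasi-isometric groups that are not bi-Lipschitz equivalent. Genevois and Tessera \cite{GT} then allowed an arbitrary ratio between the two sizes, and replaced graphs with metric measure spaces. They call a quasi-isometry $f:(X,\mu)\to(Y,\nu)$ \emph{measure-scaling} if, for some $\kappa,C>0$,
$$\left|\kappa\,\nu(A)-\mu(f^{-1}(A))\right|\leq C\cdot\nu(\partial_2A)\quad\text{for all thick } A\subset Y.$$
(The terminology is recalled in Section~\ref{sec:spaces}.) Their main theorem is a measured version of the \v{S}varc--Milnor lemma.

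\begin{thm}[{\cite[Theorem~5.1]{GT}}]\label{thm:main}
Consider a continuous, proper and cocompact action of a locally compact group $G$ on a standard metric measure space $(X,d,\mu)$, preserving both $d$ and $\mu$. Then $G$ is compactly generated and, once $G$ is given a word metric and a left Haar measure $m$, every orbit map $G\to X$ is a measure-scaling quasi-isometry.
\end{thm}

The purpose of this article is to give a simpler proof. Here is the idea. Let $\phi(g)=go$ be an orbit map, and let $c\geq0$ be a continuous function on $X$, supported in a ball $B(o,R)$, whose translates form a partition of unity: $\int_Gc(g^{-1}x)\,dm(g)=1$ for all $x$. Given $A\subset X$, add up only the translates indexed by $\phi^{-1}(A)$. The resulting function has integral $m(\phi^{-1}(A))\cdot\int c\,d\mu$, and it equals the indicator function of $A$ outside the $R$-boundary of $A$. Comparing the integrals of these two functions proves the theorem. The details are in Section~\ref{sec:orbit}.

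In \cite{GT}, the theorem serves to compute the \emph{scaling group} $\mathrm{Sc}(G)$, which consists of the factors $\kappa$ of the measure-scaling quasi-isometries $G\to G$. This is done through the following statement, which we prove in Section~\ref{sec:scaling}.

\begin{cor}[{\cite[Proposition~1.4]{GT}}]\label{cor:main}
Let $\phi:G\to H$ be a continuous proper morphism with cocompact image between compactly generated locally compact groups. Then $\phi$ is a measure-scaling quasi-isometry, and $\mathrm{Sc}(G)=\mathrm{Sc}(H)$.
\end{cor}

\paragraph{Earlier work and origin of the ideas.}
The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. (An account of the theory for graphs can be found in \cite[\S1.5]{Dumoncel}.) After the \v{S}varc--Milnor lemma, it has three stages. First, the smoothness of proper actions provides a transversal to the orbits, over which $\mu$ is disintegrated. Next, the transversal is used to build a quasi-inverse $X\to G$ and to study its effect on the measures. Finally, one returns to the orbit map by proving that quasi-inverses of measure-scaling quasi-isometries are measure-scaling \cite[Proposition~3.6(iii)]{GT}, which takes a series of boundary estimates. Our proof does without all three stages, and it never has to consider stabilisers. It keeps two elementary ingredients from \cite{GT}, the \v{S}varc--Milnor lemma and a comparison between boundaries of different widths. Both are proved in Section~\ref{sec:spaces}.

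The tools are classical. Cut-off functions go back to Bruhat and Bourbaki \cite[Chapter~VII, \S2]{Bourbaki} and are routine in index theory; our construction is the usual one, see for instance \cite[Lemma~2.3]{Fukumoto}. The link between moving one measure onto another over a bounded distance and bounding their difference by a boundary term is central to the work of Laczkovich \cite{Laczkovich} and of Sodin and Tsirelson \cite{ST} on uniformly spread sets and measures. The estimate closest to ours is the one for tilings by bounded tiles of equal volume, as used by Levitin for a net in $\mathrm{SOL}$ \cite[\S3.1]{Levitin}. What we add is the observation that the translates of a cut-off function can stand in for the tiles, whatever the group and the action. Section~\ref{sec:scaling} imitates, for measures, the functoriality of the uniformly finite homology of Block and Weinberger \cite{BW}; for discrete spaces this point of view appears in \cite{Whyte,Dymarz,Levitin}.

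\section{Metric measure spaces}\label{sec:spaces}

This section recalls the setting of \cite{GT} and proves the two known facts that we need. Locally compact spaces are Hausdorff, and $B(x,r)$ denotes a closed ball.

\begin{definition}[Standard spaces]
Let $X$ be a locally compact space with a non-zero locally finite Borel measure $\mu$ and a measurable, possibly discontinuous, distance $d$ whose bounded sets are the relatively compact sets. The triple $(X,d,\mu)$ is a \textbf{standard metric measure space} if:
\begin{itemize}
\item for each $r\geq1$, the measures of the balls of radius $r$ lie between two constants $0<v_r\leq V_r<\infty$;
\item any two points $x,y$ are joined by a \textbf{$1$-geodesic}, that is, a chain $x=x_0,\ldots,x_n=y$ whose steps $d(x_{i-1},x_i)$ are at most $1$ and add up to $d(x,y)$.
\end{itemize}
\end{definition}

\begin{remark}
That compact sets are bounded is not written in \cite[Definition~2.1]{GT}, but it is used in the proof of \cite[Theorem~5.1]{GT}, and the theorem is false without it. Indeed, let $\mathbb Z$ act by horizontal translations on the horoball $\mathbb R\times[1,\infty)$ of the hyperbolic plane, and retopologise $[1,\infty)$ through a Borel isomorphism with the circle. All the other hypotheses hold, yet the orbits are not coarsely dense.
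\end{remark}

\begin{definition}[Boundaries and thick sets]
The \textbf{$R$-boundary} $\partial_RA$ of $A\subset X$ is the set of points $x$ such that $B(x,R)$ meets both $A$ and $X\setminus A$. The set $A$ is \textbf{thick} if it is a union of balls of radius $1$.
\end{definition}

Should a boundary fail to be Borel, its measure means its outer measure.

\begin{definition}[Measure-scaling maps]\label{def:scaling}
A Borel map $f:(X,\mu)\to(Y,\nu)$ between standard spaces is \textbf{quasi-$\kappa$-to-one}, where $\kappa>0$, if there is a constant $C$ such that
$$\left|\kappa\,\nu(A)-\mu(f^{-1}(A))\right|\leq C\cdot\nu(\partial_2A)$$
for every thick Borel set $A\subset Y$ of finite measure. A quasi-isometry with this property for some $\kappa$ is \textbf{measure-scaling}.
\end{definition}

The first fact says that the width of the boundary does not matter. The argument is that of \cite[Fact~2.8]{GT}.

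\begin{fact}\label{fact:boundary}
Let $X$ be standard, let $R\geq1$, and let $A\subset X$ satisfy $\mu(\partial_2A)<\infty$. Then $\partial_RA$ is covered by at most $\mu(\partial_2A)/v_1$ balls of radius $R+2$. In particular, $\mu(\partial_RA)\leq(V_{R+2}/v_1)\cdot\mu(\partial_2A)$.
\end{fact}

\begin{proof}
Take a maximal family of disjoint balls $B(z_i,1)$ inside $\partial_2A$. It has at most $\mu(\partial_2A)/v_1$ members. If $x\in\partial_RA$, then some $1$-geodesic of length at most $R$ starting at $x$ has two consecutive points $y,y'$, exactly one of which lies in $A$. So $B(y,1)$ is contained in $\partial_2A$. By maximality it meets some $B(z_i,1)$, whence $d(x,z_i)\leq R+2$.
\end{proof}

The second fact is the \v{S}varc--Milnor lemma, see \cite[Theorem~4.C.5]{CH}. We include the usual proof for completeness. Recall that an action is \emph{proper} if $\{g\mid gK\cap L\neq\emptyset\}$ is compact for all compact $K,L\subset X$, and \emph{cocompact} if $X=GK$ for some compact $K$. Recall also that any two compact generating sets of a locally compact group give bi-Lipschitz equivalent word metrics.

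\begin{fact}\label{fact:SM}
Under the hypotheses of Theorem~\ref{thm:main}, $G$ is compactly generated and $g\mapsto go$ is a quasi-isometry for every $o\in X$.
\end{fact}

\begin{proof}
By cocompactness, every point is within some fixed distance $R$ of $Go$. By properness, the closure $S$ of $\{g\mid d(o,go)\leq2R+1\}$ is compact. Given $g\in G$, take a $1$-geodesic $o=x_0,\ldots,x_n=go$ with $n\geq1$ minimal. Two consecutive steps add up to more than $1$, so $n\leq2d(o,go)+1$. Choose $g_i\in G$ with $d(g_io,x_i)\leq R$, $g_0=1$ and $g_n=g$. Each $g_{i-1}^{-1}g_i$ belongs to $S$, so $S$ generates $G$ and $|g|_S\leq2d(o,go)+1$. Conversely, the compact set $So$ lies in a ball $B(o,L)$, so $d(o,go)\leq L|g|_S$.
\end{proof}

\section{Orbit maps}\label{sec:orbit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $o\in X$ and set $\phi(g)=go$. By Fact~\ref{fact:SM}, it only remains to show that $\phi$ is quasi-$\kappa$-to-one for some $\kappa>0$.

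\medskip\noindent
We first construct the cut-off function. Let $K$ be a compact set with $X=GK$. Choose a continuous compactly supported function $b\geq0$ on $X$ that is positive on $K$, and choose $R\geq1$ such that $B(o,R)$ contains its support. The function
$$w(x):=\int_Gb(g^{-1}x)\,dm(g)$$
is finite and continuous because the action is proper, positive because every orbit meets $K$, and $G$-invariant because $m$ is left-invariant. Therefore $c:=b/w$ is continuous and compactly supported, and
\begin{equation}\label{eq:unity}
\int_Gc(g^{-1}x)\,dm(g)=1\quad\text{for every }x\in X.
\end{equation}
Set $\lambda:=\int_Xc\,d\mu<\infty$. As $\mu$ is invariant, each translate of $c$ also has integral $\lambda$. So Tonelli's theorem\footnote{It applies because $G$ and $X$ are $\sigma$-compact: the measures are $\sigma$-finite, and a continuous function on $G\times X$ is measurable for the product $\sigma$-algebra, by the Stone--Weierstrass theorem on compact rectangles.} gives
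\begin{equation}\label{eq:tonelli}
\int_X\left(\int_Ec(g^{-1}x)\,dm(g)\right)d\mu(x)=\lambda\cdot m(E)\quad\text{for every Borel }E\subset G.
\end{equation}
Taking $E=G$ and using (\ref{eq:unity}), we see that $\lambda>0$.

\medskip\noindent
Now let $A\subset X$ be a Borel set of finite measure, and consider
$$u(x):=\int_{\phi^{-1}(A)}c(g^{-1}x)\,dm(g)\in[0,1].$$
If $c(g^{-1}x)\neq0$, then $g^{-1}x\in B(o,R)$, that is, $\phi(g)\in B(x,R)$. Hence $u(x)=0$ when $B(x,R)$ misses $A$, and, by (\ref{eq:unity}), $u(x)=1$ when $B(x,R)\subset A$. In other words, $u=\mathbf 1_A$ outside $\partial_RA$. Since $\int_Xu\,d\mu=\lambda\cdot m(\phi^{-1}(A))$ by (\ref{eq:tonelli}), we get
$$\left|\mu(A)-\lambda\cdot m(\phi^{-1}(A))\right|\leq\int_X|\mathbf 1_A-u|\,d\mu\leq\mu(\partial_RA)\leq\frac{V_{R+2}}{v_1}\cdot\mu(\partial_2A),$$
the last inequality being Fact~\ref{fact:boundary}. Thus $\phi$ is quasi-$(1/\lambda)$-to-one.
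\end{proof}

\begin{remark}
The proof does not require $A$ to be thick, and it makes no assumption of unimodularity, amenability or second countability. It also gives a scaling factor explicitly, namely $1/\int_Xc\,d\mu$. For instance, suppose that $G$ is discrete, that $m$ is the counting measure, and that the translates $gD$ of a Borel set $D$ partition $X$. Then $\lambda=\int_D\sum_gc(gx)\,d\mu(x)=\mu(D)$, and we recover the inverse of the covolume, as in \cite{GT}.
\end{remark}

\section{The scaling group}\label{sec:scaling}

The proof of Theorem~\ref{thm:main} is complete. To compare scaling groups, we need in addition to compose and invert measure-scaling quasi-isometries. This is \cite[Proposition~3.6]{GT}, which we reprove for groups by pushing measures forward.

In this section, groups are locally compact and compactly generated. A group $H$ is viewed as a standard space, using a left Haar measure $m_H$ and the word metric of a compact symmetric generating set $S\ni1$ of positive measure. By Baire's theorem, some power of $S$ is a neighbourhood of $1$. Quasi-isometries are assumed to be Borel. They have Borel quasi-inverses: partition the target into countably many Borel sets of uniformly bounded diameter, and make any quasi-inverse constant on each of them.

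\begin{definition}
Given two Borel measures $\alpha,\beta$ on $H$ that are finite on bounded sets, we write $\alpha\approx\beta$ if there is a constant $C$ such that $|\alpha(A)-\beta(A)|\leq C\cdot m_H(\partial_2A)$ for every bounded Borel set $A$.
\end{definition}

This is an equivalence relation, compatible with multiplication by positive constants.

\begin{lemma}\label{lem:push}
Let $f:G\to H$ be a quasi-isometry.
\begin{itemize}
\item[(i)] If a quasi-isometry $h$ is at bounded distance from $f$, then $f_*m_G\approx h_*m_G$.
\item[(ii)] If $\alpha\approx\beta$ on $G$, then $f_*\alpha\approx f_*\beta$ on $H$.
\item[(iii)] The map $f$ is quasi-$\kappa$-to-one if and only if $f_*m_G\approx\kappa\,m_H$.
\end{itemize}
\end{lemma}

\begin{proof}
The preimages of the balls of a given radius have uniformly bounded diameter, hence uniformly bounded measure. So Fact~\ref{fact:boundary} provides, for each $R\geq1$, a constant $C_R$ such that
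\begin{equation}\label{eq:preimage}
m_G(f^{-1}(\partial_RA))\leq C_R\cdot m_H(\partial_2A)\quad\text{for all }A\subset H.
\end{equation}
For $R$ large enough, independently of $A$, the set $f^{-1}(\partial_RA)$ contains both the symmetric difference $f^{-1}(A)\,\triangle\,h^{-1}(A)$ and the boundary $\partial_2f^{-1}(A)$. Together with (\ref{eq:preimage}), this proves (i) and (ii).

\medskip\noindent
In (iii), the condition is sufficient because a thick set of finite measure is bounded: otherwise it would contain infinitely many disjoint balls of radius $1$. Conversely, assume that $f$ is quasi-$\kappa$-to-one, and let $A$ be a bounded Borel set with closure $\overline A$. The set $A':=\overline AS$ is compact and thick, and $A\subset A'\subset AS^r$ for some $r\geq1$ independent of $A$. Thus $A'\setminus A\subset\partial_rA$ and $\partial_2A'\subset\partial_{r+2}A$. Applying Definition~\ref{def:scaling} to $A'$, we obtain
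$$\left|\kappa\,m_H(A)-m_G(f^{-1}(A))\right|\leq C\cdot m_H(\partial_{r+2}A)+\kappa\,m_H(\partial_rA)+m_G(f^{-1}(\partial_rA)).$$
By Fact~\ref{fact:boundary} and (\ref{eq:preimage}), the right-hand side is at most a constant times $m_H(\partial_2A)$.
\end{proof}

\begin{prop}\label{prop:compose}
Let $f:G\to H$ and $h:H\to L$ be quasi-isometries that are respectively quasi-$\kappa$-to-one and quasi-$\kappa'$-to-one. Then $h\circ f$ is quasi-$\kappa\kappa'$-to-one, and every quasi-inverse $\bar f$ of $f$ is quasi-$(1/\kappa)$-to-one.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:push}, we have
$$(h\circ f)_*m_G\approx\kappa\,h_*m_H\approx\kappa\kappa'\,m_L\qquad\text{and}\qquad m_G\approx(\bar f\circ f)_*m_G\approx\kappa\,\bar f_*m_H.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The action $g\cdot x=\phi(g)x$ of $G$ on $H$ satisfies the hypotheses of Theorem~\ref{thm:main}, and $\phi$ is the orbit map of $1$. So $\phi$ is measure-scaling. Let $\bar\phi$ be a quasi-inverse. By Proposition~\ref{prop:compose}, the assignments $f\mapsto\phi\circ f\circ\bar\phi$ and $h\mapsto\bar\phi\circ h\circ\phi$ turn quasi-$\kappa$-to-one self-quasi-isometries of one group into quasi-$\kappa$-to-one self-quasi-isometries of the other. Hence $\mathrm{Sc}(G)=\mathrm{Sc}(H)$.
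\end{proof}

\addcontentsline{toc}{section}{References}

{\footnotesize
\begin{thebibliography}{Dym10}

\bibitem[Bou63]{Bourbaki}
N.~Bourbaki. \emph{Int\'egration, Chapitres 7 et 8}. Hermann, Paris, 1963.

\bibitem[BW92]{BW}
J.~Block and S.~Weinberger. Aperiodic tilings, positive scalar curvature and amenability of spaces. \emph{J. Amer. Math. Soc.}, 5:907--918, 1992.

\bibitem[CH16]{CH}
Y.~Cornulier and P.~de la Harpe. \emph{Metric geometry of locally compact groups}. EMS Tracts in Mathematics 25, 2016.

\bibitem[Dum26]{Dumoncel}
V.~Dumoncel. \emph{Analytic, geometric and measured aspects of lamplighter-like groups}. PhD thesis, Universit\'e Paris Cit\'e, 2026. arXiv:2609.33756.

\bibitem[Dym10]{Dymarz}
T.~Dymarz. Bilipschitz equivalence is not equivalent to quasi-isometric equivalence for finitely generated groups. \emph{Duke Math. J.}, 154:509--526, 2010.

\bibitem[Fuk16]{Fukumoto}
Y.~Fukumoto. On the strong Novikov conjecture of locally compact groups for low degree cohomology classes. arXiv:1604.00464, 2016.

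\bibitem[GT21]{GT}
A.~Genevois and R.~Tessera. Measure-scaling quasi-isometries. arXiv:2105.04883, 2021.

\bibitem[Lac92]{Laczkovich}
M.~Laczkovich. Uniformly spread discrete sets in $\mathbb R^d$. \emph{J. London Math. Soc. (2)}, 46:39--57, 1992.

\bibitem[Lev22]{Levitin}
D.~Levitin. Metric spaces of arbitrary finitely-generated scaling group. arXiv:2205.04367, 2022.

\bibitem[ST08]{ST}
M.~Sodin and B.~Tsirelson. Uniformly spread measures and vector fields. arXiv:0801.2505, 2008.

\bibitem[Why99]{Whyte}
K.~Whyte. Amenability, bi-Lipschitz equivalence, and the von Neumann conjecture. \emph{Duke Math. J.}, 99:93--112, 1999.

\end{thebibliography}
}

\end{document}
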